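# A universal rate law for dense wireless networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen and Kountouris showed that, in a Poisson network with strongest-cell association, the rate grows, saturates or vanishes under densification, according to the tail of the received power. We replace this qualitative trichotomy by an estimate valid for every independent fading, path loss, noise level and density, and for deterministic as well as Poisson layouts. An explicit one-dimensional integral $R$ satisfies $|C-R|\le K\min(1,R^2)$, where $C$ is the rate and $K$ is an absolute constant. This gives the exact first-order asymptotics whenever the rate tends to $0$ or $\infty$. We deduce that the area spectral efficiency has a plateau if and only if the received power is bounded. We also show that saturation of coverage at one threshold $y\ge1$ forces regular variation under Rayleigh fading, but not in general.

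## 1. Model and previous results

A *network* consists of a noise power $W>0$ and countably many received powers $P_i$, which are either

- **(I)** independent nonnegative random variables with arbitrary laws, or
- **(P)** the points of a Poisson process on $(0,\infty)$.

Case (I) covers every deterministic layout with independent fading. Put
$$N(x)=\#\{i:P_i>x\},\qquad \tau(x)=\mathbb EN(x).$$
We assume only that $0<\int_0^\infty \tau(x)(1+x)^{-1}dx<\infty$. This integral equals $\mathbb E\sum_i\log(1+P_i)$.

Let $I=\sum_iP_i$, $M=\max_iP_i$ (zero if there are no stations) and $D=W+I-M$. The SINR is $M/D$. The rate and the coverage probability at threshold $y>0$ are
$$C=\mathbb E\log(1+M/D),\qquad \mathcal P_y=\mathbb P(M/D\ge y).$$

*Poisson densification* is case (P) with $\tau=\lambda T$, where $T$ and $W$ are fixed and $\lambda\to\infty$. The area spectral efficiency is $\lambda C$.

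In the model of [1], stations have density $\lambda$ in a ball of radius $r_\infty$ in $\mathbb R^d$, and the fading variables are i.i.d. copies of some $H$. The path gain $g(r)$ is continuous, nonincreasing and piecewise a power, with $g(r)=g_0r^{-\beta}$ for $r\le r_1$. Thus
$$T(x)=\int_{|z|\le r_\infty}\mathbb P\big(Hg(|z|)>x\big)\,dz.\tag{1}$$
We write $T\in RV_{-\alpha}$ if $T$ is positive and regularly varying at infinity with index $-\alpha$. The case $\alpha=\infty$ is rapid variation.

**Previous results.** The main theorems of Nguyen and Kountouris [1, Theorems 2 and 3] state three regimes.

- If $T\in RV_0$, then $\mathcal P_y\to1$ and $C\to\infty$.
- If $T\in RV_{-\alpha}$ with $0<\alpha<1$, both quantities saturate.
- If $T$ lies in no $RV_{-\alpha}$ with $0\le\alpha\le1$, both tend to $0$.

The third statement is proved there for tails with finite mean, and is false as literally stated (see Theorem 3). No rates are given and the index $\alpha=1$ is omitted. In the third regime the area spectral efficiency is only shown to be $o(\lambda)$.

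The sharp qualitative result comes from probability theory. Following Darling [2] and Breiman [3], Kevei and Mason [4] proved that $I/M$ converges in law on $[1,\infty]$ exactly when $T\in RV_{-\alpha}$ with $0\le\alpha<1$, or when
$$xT(x)/L(x)\to0\quad(x\to\infty),\qquad L(x):=\int_0^xT.\tag{D}$$
For i.i.d. sums, Bingham and Teugels [5] showed that convergence of the mean sum-to-maximum ratio to a finite limit already forces regular variation. Pavlenkov [6] recently characterised the subsequences along which the maximum dominates the sum.

Quantitative results are known for *nearest*-station association. For bounded path gain, AlAmmouri, Andrews and Baccelli [7] proved under mild conditions that $\lambda C\to g(0)/\int g(|z|)dz$, whatever the unit-mean fading. This is the "densification plateau". For Rayleigh fading in the plane, Zhang and Andrews [8] found a phase transition of $\lambda\mathcal P_y$ at $\beta=1$.

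## 2. New results

For any network define
$$m(x)=W+\int_0^x\tau,\qquad \mu(x)=m(x)-x\tau(x)=W+\mathbb E\sum_iP_i1_{\{P_i\le x\}},$$
$$p(x)=\mathbb P(N(x)\ge1),\qquad p_1(x)=\mathbb P(N(x)=1),\qquad G=\{x>0:\mu(x)\le x/2\}.$$
In case (P), $p=1-e^{-\tau}$ and $p_1=\tau e^{-\tau}$.

The function $h(x)=m(x)/x$ decreases continuously and strictly from $\infty$ to $0$. So there is a unique $b>0$ with $m(2b)=b$. Set
$$R=\int_0^b\frac{p(x)}{b+x}\,dx+\int_b^\infty\frac{p_1(x)}{b+x}\,dx+\int_{G\cap(0,b)}\frac{p_1(x)}x\,dx,$$
$$A=\int_0^\infty\frac{p(x)}{b+x}\,dx=\mathbb E\log(1+M/b).$$

**Theorem 1 (universal law).** There is an absolute constant $K$ such that every network has the following properties.

(a) $|C-R|\le K\min(1,R^2)$ and $R/K\le C\le KR$.

(b) If $A\le1/48$ and $x\tau(x)\le m(x)/2$ for all $x\ge x_0$, then
$$|C-A|\le K\big(1+\log_+(x_0/W)\big)A^2.$$

(c) If $A\le1/48$ and $24A\le\eta<1$, then for all $y>0$,
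$$(1-36A/\eta^2)\,p\big((1+\eta)yb\big)\le\mathcal P_y\le p\big((1-\eta)yb\big)+e^{-\eta^2/(48A)}.$$

Thus, along **any** sequence of networks, $C$ tends to $0$, stays in a compact subset of $(0,\infty)$, or tends to $\infty$ if and only if $R$ does. In the first and last cases $C/R\to1$. Neither regular variation nor a Poisson layout is needed. The error order $R^2$ is attained by one station of small deterministic power.

For Poisson densification put
$$\bar P=L(\infty),\qquad P_{\max}=\sup\{x:T(x)>0\},\qquad a_\lambda=\inf\{x:\lambda T(x)\le1\}.$$

**Theorem 2 (exact densification laws).**

(a) The following are equivalent: (D); $C\to0$; $\mathcal P_y\to0$ for some $y$. When they hold, $C=A+O(A^2)$.

(b) For every $T$, we have $\lambda C\to P_{\max}/\bar P$ if $P_{\max}<\infty$, and $\lambda C\to\infty$ otherwise.

(c) If $T\in RV_{-\alpha}$ with $1<\alpha\le\infty$, then $\lambda C\sim\Gamma(1-1/\alpha)\,a_\lambda/\bar P$. If $T(x)\sim c/x$ with $c>0$, then $C\sim\log\log\lambda/\log\lambda$.

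(d) If $T\in RV_{-\alpha}$ with $1\le\alpha<\infty$, then $\mathcal P_y\sim y^{-\alpha}\lambda T(b)$ for every $y>0$. For $\alpha>1$ we have $b\sim\lambda\bar P$.

(e) If $T\in RV_0$, then $C=\int_W^\infty\lambda T(x)e^{-\lambda T(x)}\,dx/x+O(1)$.

(f) In model (1), assume $\beta=0$ and (D). Consider deterministic layouts with $(1+o(1))\lambda\omega_dr^d$ stations within distance $r$, for each $0<r\le r_\infty$, where $\omega_d$ is the volume of the unit ball. Their rate is asymptotically equal to the Poisson rate.

Part (f) covers hexagonal grids. By the ergodic theorem it also covers almost every realisation of a rescaled stationary ergodic point process, with the rate averaged over the fading.

These laws become explicit in model (1). If $\beta=0$, then $T(x)\asymp\mathbb P(g_0H>x)$. If $\beta>0$ and $c=\omega_dg_0^{d/\beta}\mathbb EH^{d/\beta}$ is finite, dominated convergence gives $T(x)\sim cx^{-d/\beta}$. Parts (b) and (c) then give the following.

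| Near field | Fading | $\lambda C$ is asymptotic to |
|---|---|---|
| $\beta=0$ | bounded | $g_0\operatorname{ess\,sup}H/\bar P$ |
| $\beta=0$ | Rayleigh, mean one | $g_0\log\lambda/\bar P$ |
| $\beta=0$ | $\log H\sim N(0,\sigma^2)$ | $g_0e^{\sigma\sqrt{2\log\lambda}}/\bar P$ |
| $0<\beta<d$ | $\mathbb EH^{d/\beta}<\infty$ | $\Gamma(1-\beta/d)(c\lambda)^{\beta/d}/\bar P$ |
| $\beta=d$ | $\mathbb EH<\infty$ | $\lambda\log\log\lambda/\log\lambda$ |

Without fading, the first row is the constant of [7]. With any unbounded fading, strongest-cell association removes the plateau.

The last theorem concerns the converse to saturation. Put
$$\kappa(z)=\int_0^\infty\frac{t^{-z}}{(1+t)^2}\,dt=\frac{\pi z}{\sin\pi z},\qquad|\Re z|<1.$$

**Theorem 3 (the converse to saturation).** Consider Poisson densification.

(a) Suppose $T(x)=\int_{(0,\infty)}e^{-sx}\rho(ds)$ for a positive measure $\rho$. This holds whenever the fading has an independent Rayleigh factor. If $\mathcal P_y\to c\in(0,1)$ for one $y\ge1$, then $T\in RV_{-\alpha}$, where $\alpha\in(0,1)$ solves $cy^\alpha\kappa(\alpha)=1$.

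(b) Let $0<\alpha<1$ and $q>1$. There are a constant $c\in(0,1)$ and a probability tail $T$, of order $x^{-\alpha}$ but **not** regularly varying, such that $\mathcal P_y\to cy^{-\alpha}$ for every $y\in\{1,q,q^2,\dots\}$.

The example in (b) belongs to the model of [1], with constant path gain. It shows that the analogue of the Bingham–Teugels theorem fails for coverage at every $y\ge1$.

The role of condition (D) is classical. To my knowledge, Theorem 1, the quantitative statements of Theorem 2 in this generality, and Theorem 3 are new. For $R$ of order one, Theorem 1 determines $C$ only up to absolute factors. I do not settle the converse to saturation for the rate or for thresholds $y<1$.

## 3. Proof of Theorem 1

In this section $K$ and all implied constants are absolute.

### 3.1 Elementary bounds

For $f\ge0$ with $f(0)=0$,
$$\mathbb Ee^{-\sum f(P_i)}\le\exp\Big(-\mathbb E\sum(1-e^{-f(P_i)})\Big).\tag{2}$$
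This is an equality in case (P), and follows from $1-t\le e^{-t}$ in case (I). In both cases $\operatorname{Var}\sum f(P_i)\le\mathbb E\sum f(P_i)^2$. We also have
$$\tfrac12\min(1,\tau)\le1-e^{-\tau}\le p\le\tau,\qquad p-p_1\le\tau^2/2.$$
For $x\ge b$ we have $\tau(x)\le h(b)\le1$. Hence
$$p(x)-p_1(x)\le2p(x)^2\qquad(x\ge b).\tag{3}$$

Let $S_x=W+\sum\min(P_i,x)$. Then $\mathbb ES_x=m(x)$ and $D\ge S_x-x$. By (2),
$$\mathbb P(D\le x)\le e^2\,\mathbb Ee^{-S_x/x}\le e^{2-h(x)/2}.\tag{4}$$
Finally, $h$ is locally absolutely continuous, and almost everywhere
$$h'(x)=-\mu(x)/x^2.\tag{5}$$

### 3.2 Decoupling signal and interference

**Lemma 1.** For nonincreasing $\varphi:[W,\infty)\to[0,\infty)$ and $x>0$,
$$p(x)\,\mathbb E\varphi(W+I)\le\mathbb E[\varphi(D);M>x]\le p(x)\,\mathbb E\varphi(D).$$

*Proof.* Both $M$ and $D=W+\inf_i\sum_{j\ne i}P_j$ are increasing functions of the configuration. Harris's inequality says that bounded increasing functions of independent variables, or of a Poisson process, are nonnegatively correlated [9, 10]. This gives the upper bound.

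For the lower bound, on $\{M>x\}$ delete the first station whose power exceeds $x$. In case (P), order the points by independent uniform labels. The remaining powers have sum at least $I-M$.

Condition on the index or label of the deleted station. The stations before it are then conditioned to have power at most $x$, and those after it are unaffected. So the remaining sum is stochastically at most $I$. ∎

We use the lemma with the identity
$$\log(1+M/D)=\int_0^\infty\frac{1_{\{M>x\}}}{D+x}\,dx.\tag{6}$$
Markov's inequality gives $\mathbb P(W+I\ge2b)\le\mathbb P(S_{2b}\ge2b)\le1/2$. Therefore
$$C\ge A/4,\qquad\mathcal P_y\ge p(2yb)/2.\tag{7}$$

### 3.3 A bounded additive error

Put $w(x)=\mathbb P(D\le x<M)$ and $B(u)=\int_{G\cap(0,u)}p_1(x)\,dx/x$.

**Lemma 2.** On $G$ we have $p_1\le e^{2-h/2}$. For $0<u\le\infty$, with $h(\infty)=0$,
$$\Big|\int_0^uw(x)\frac{dx}x-B(u)\Big|\le4e^{2-h(u)/2}.$$

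*Proof.* By (5), the second claim follows from the pointwise bound
$$|w-p_11_G|\le2\,\frac{\mu(x)}x\,e^{2-h(x)/2}.\tag{8}$$
Off $G$, this follows from (4), because $2\mu(x)/x>1$.

On $G$ we have $\tau=h-\mu/x\ge h-1/2$. By (2),
$$p_1\le e\,\mathbb Ee^{-N(x)}\le e^{1-\tau/2}\le e^{2-h/2}.$$
In case (I), omitting one station lowers $\tau$ by at most $1$. So the probability that exactly one of the others exceeds $x$ is at most $e^{1-(\tau-1)/2}\le e^{2-h/2}$.

Let $Y=W+\sum P_i1_{\{P_i\le x\}}$. Independence now gives, in both cases,
$$\mathbb E[Y;N(x)=1]\le\mu(x)e^{2-h(x)/2}.$$
Since $w=\mathbb P(N(x)=1,\,Y\le x)$, Markov's inequality gives $0\le p_1-w\le\mathbb E[Y;N(x)=1]/x$. This proves (8). ∎

We have $\mathbb E\log_+(M/D)=\int_0^\infty w\,dx/x$ and $0\le\log(1+t)-\log_+t\le\log2$. Hence
$$C=B(\infty)+O(1).\tag{9}$$
Moreover,
$$R-B(\infty)=\int_0^b\frac p{b+x}dx-\int_b^\infty p_1\Big(\frac1x-\frac1{b+x}\Big)dx+\int_{[b,\infty)\setminus G}\frac{p_1}x\,dx.$$
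Each integral is at most $\log2$; for the last one, note that $[2b,\infty)\subset G$. Thus
$$|C-R|\le K.\tag{10}$$

### 3.4 A quadratic error when $A$ is small

Assume $A\le1/48$ and set $u=6Ab\le b/8$.

*Step 1: deterministic estimates.* We have $\int_0^{2b}p\le3bA=u/2$. For $u\le x\le2b$, monotonicity gives $xp(x)\le u/2$. So $p(x)\le1/2$, which gives $\tau(x)\le1$ and $\tau(x)\le2p(x)$. Consequently
$$\int_u^{2b}\tau\le u,\qquad m(u)\ge b-u,\qquad h(u)\ge\frac1{7A},\tag{11}$$
and $\mu(x)\ge b-2u>b/2$ on $[u,2b]$. In particular $G\cap[u,b]$ is empty. Since $p(b)\le3A$, (3) yields
$$|R-A-B(u)|\le6A^2.\tag{12}$$

*Step 2: removing small denominators.* Let $\tilde D=\max(D,u)$ and $\tilde C=\mathbb E\log(1+M/\tilde D)$. The quantity
$$\log(1+M/D)-\log(1+M/\tilde D)-\int_0^u1_{\{D\le x<M\}}\frac{dx}x$$
vanishes if $D\ge u$. Otherwise the integral equals $\log_+(M/D)-\log_+(M/u)$, so the quantity has modulus at most $\log2$. By (4), (11) and Lemma 2,
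$$C=\tilde C+B(u)+O(e^{-1/(14A)}).\tag{13}$$

*Step 3: the upper bound for $\tilde C$.* Let $Z=S_u-u$, so that $Z\le D$. We have $b-2u\le\mathbb EZ\le b$ and
$$\operatorname{Var}Z\le\mathbb E\sum\min(P_i,u)^2\le ub.$$
By (2) and $1-e^{-t}\ge t-t^2/2$, we get $\mathbb Ee^{-s(Z-\mathbb EZ)}\le e^{s^2ub/2}$ for $s\ge0$. If $\eta\ge24A$, then $\eta b-2u\ge\eta b/2$, and Chernoff's bound gives
$$\mathbb P\big(Z\le(1-\eta)b\big)\le e^{-\eta^2/(48A)}.\tag{14}$$

Put $V=\max(Z,u)\le\tilde D$. For $x>0$,
$$\frac{b+x}{V+x}=1+\frac{b-V}{b+x}+\frac{(b-V)^2}{(b+x)(V+x)}.$$
The middle term has mean at most $2u/b$. The last term is at most $2(b-Z)^2/b^2$ when $Z>b/2$, and at most $b/u$ otherwise. Using $\mathbb E(b-Z)^2\le ub+4u^2$ and (14) with $\eta=1/2$, we obtain
$$\mathbb E\frac1{\tilde D+x}\le\frac{1+KA}{b+x}.$$
Lemma 1 and (6) give $\tilde C\le A+KA^2$.

*Step 4: the lower bound for $\tilde C$.* We have
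$$\frac{b+x}{\max(W+I,u)+x}\ge1-\frac{S_{2b}+u-b}{b+x}-1_{\{M>2b\}}.$$
Indeed, if $M\le2b$, then $W+I=S_{2b}$ and we can use $1/t\ge2-t$. If $M>2b$, the right side is negative.

The right side has mean at least $1-u/b-p(2b)\ge1-8A$. Lemma 1 and (6) give $\tilde C\ge A-8A^2$.

Combining the four steps,
$$C=A+B(u)+O(A^2)=R+O(A^2).\tag{15}$$

### 3.5 Conclusion

(a) By (10) and (15), every network satisfies $|C-R|\le K\min(1,A^2)$.

If $p(b)\ge1/4$, the first integral in $R$ is at least $(\log2)/4>1/6$. Otherwise (3) gives $p_1\ge p/2$ on $[b,\infty)$, so $R\ge A/2$. In both cases $\min(1,A)\le6\min(1,R)$, which proves the first claim. With (7) we also get $|C-R|\le K\min(C,R)$, which proves the second.

(b) If $x_0\le x<u$, then $\mu(x)/x\ge h(x)/2>1/2$. Also $\mu\ge W$. So every $x\in G\cap(0,u)$ satisfies $2W\le x<x_0$. Lemma 2 and (11) give
$$B(u)\le e^{2-1/(14A)}\log_+(x_0/W).$$
Now apply (15).

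(c) The upper bound follows from (14) and $D\ge Z$. For the lower bound, (11) gives
$$\operatorname{Var}S_{2b}\le\int_0^{2b}2x\tau(x)\,dx\le2ub+4bu=36Ab^2.$$
Since $\eta<1$, the event $W+I>(1+\eta)b$ implies $S_{2b}>(1+\eta)b$. By Chebyshev's inequality it has probability at most $36A/\eta^2$. Apply Lemma 1 with $\varphi(t)=1_{\{t\le(1+\eta)b\}}$ and $x=(1+\eta)yb$. ∎

## 4. Proof of Theorem 2

Constants may now depend on $T$ and $W$. We use Potter's bounds and Karamata's theorems from [11, Chapter 1]. The equation for $b$ reads $\lambda L(2b)=b-W$. So $b$ increases continuously to $\infty$ with $\lambda$, and $b\sim\lambda L(2b)$.

**(a)** Assume (D) and fix $0<\varepsilon<1/2$. For large $\lambda$ and all $x\ge z:=\varepsilon b$, we have $xT(x)\le\varepsilon^2L(x)$. Integrating $L'/L$ gives $L(x)\le L(z)(x/z)^{1/2}$. Hence
$$A\le\varepsilon+\lambda\int_z^\infty T(x)\frac{dx}x\le\varepsilon+\frac{2\varepsilon^2\lambda L(z)}z\le3\varepsilon.\tag{16}$$
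So $A\to0$. Theorem 1(b) applies with $x_0$ independent of $\lambda$, and $C=A+O(A^2)\to0$.

If $C\to0$, then $\mathcal P_y\to0$ by Markov's inequality.

If $\mathcal P_y\to0$, then (7) gives $\lambda T(2yb)\to0$. By concavity, $L(2yb)\ge\min(1,y)L(2b)$. Since $L(2b)\sim b/\lambda$, taking $x=2yb$ gives (D).

**(b)** If $P_{\max}<\infty$, then (D) holds, $b\sim\lambda\bar P$, and $p\to1$ on $(0,P_{\max})$. So $bA\to P_{\max}$, and (a) applies.

Let $P_{\max}=\infty$. By (7),
$$\lambda C\ge\frac\lambda{12b}\int_0^{2b}p\ge\frac{1+o(1)}{24L(2b)}\int_0^{2b}\min(1,\lambda T).$$
If $\bar P<\infty$, the last integral tends to infinity while $L(2b)$ stays bounded. If $\bar P=\infty$, fix $k$. For $\lambda\ge k$, the integrand is at least $kT$ outside a fixed bounded interval. So $\liminf\lambda C\ge k/24$, and $k$ is arbitrary.

**(c)** For $1<\alpha\le\infty$ we have $\bar P<\infty$. So (D) holds, $b\sim\lambda\bar P$ and $a_\lambda=o(\lambda)$. Also $\lambda T(ta_\lambda)\to t^{-\alpha}$ for $t\ne1$.

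For some $\gamma>1$ and all large $x$, we have $T(2x)\le2^{-\gamma}T(x)$. Hence $\lambda T(ta_\lambda)\le Kt^{-\gamma}$ for $t\ge1$. Dominated convergence gives
$$\frac{bA}{a_\lambda}=\int_0^\infty\frac{1-e^{-\lambda T(ta_\lambda)}}{1+ta_\lambda/b}\,dt\to\int_0^\infty(1-e^{-t^{-\alpha}})\,dt=\Gamma(1-1/\alpha).$$

If $T\sim c/x$, then $L\sim c\log x$, (D) holds, and $b\sim c\lambda\log\lambda$. Fix a large $k$. The range $x\le k\lambda$ contributes at most $k\lambda/b$ to $A$. For $x>k\lambda$ we have $p(x)=(1+O(1/k)+o(1))\,c\lambda/x$ uniformly, and
$$\int_{k\lambda}^\infty\frac{c\lambda\,dx}{x(b+x)}=\frac{c\lambda}b\log\Big(1+\frac b{k\lambda}\Big)\sim\frac{\log\log\lambda}{\log\lambda}.$$
Let $\lambda\to\infty$ and then $k\to\infty$.

**(d)** Karamata's theorem gives (D). Put $\delta=\lambda T(b)$. For large $\lambda$,
$$b^{-2\alpha}\le\delta\le2p(b)\le6A\to0.$$
Take $\varepsilon=\delta^{1/(2\alpha+1)}$, so that $\varepsilon b\to\infty$. The first inequality in (16) and Potter's bounds give
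$$A\le\varepsilon+K\delta\varepsilon^{-2\alpha}=O(\delta^{1/(2\alpha+1)}).$$
Thus $e^{-\eta^2/(48A)}=o(\delta)$ for fixed $\eta$. Also $p(tb)\sim t^{-\alpha}\delta$ for fixed $t>0$. Apply Theorem 1(c) and let $\eta\downarrow0$.

**(e)** By Karamata's theorem there is $x_0\ge W$ with $xT(x)\ge L(x)/2$ for $x\ge x_0$. On this range $\tau\ge(h-1)/2$, so $p_1\le Ke^{-h/4}$. Off $G$ we have $1\le2\mu/x$. By (5),
$$\int_{[x_0,\infty)\setminus G}p_1\frac{dx}x\le K\int_0^\infty e^{-t/4}dt.$$
The interval $[W,x_0]$ contributes $O(1)$, and $G\subset[2W,\infty)$. Now use (9).

**(f)** Mark the quantities of the deterministic layout with hats. Every nonempty set $\{z:g(|z|)>t\}$ is a centred ball with radius in $[r_1,r_\infty]$. By monotonicity, the station counts are asymptotic to $\lambda$ times the volume, uniformly over these balls. Averaging over $H$ gives $\hat\tau=(1+o(1))\lambda T$ uniformly in $x$.

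Hence $\hat h=(1+o(1))h$ uniformly, and $h(2\hat b)\to1/2=h(2b)$. By (D), $x^{1/2}h(x)$ is nonincreasing beyond a point independent of $\lambda$. It follows that $\hat b/b\to1$.

Each station exceeds $x$ with probability at most $\mathbb P(g_0H>x)\le KT(x)$. Where $T(x)\le\lambda^{-1/2}$, this gives $1-\hat p=\exp(-(1+o(1))\lambda T)$. Elsewhere both $p$ and $\hat p$ tend uniformly to $1$. So $\hat p=(1+o(1))p$ uniformly, and $\hat A\sim A$. Theorem 1(b) applies with a fixed $x_0$ and gives $\hat C\sim\hat A\sim C$. ∎

## 5. Proof of Theorem 3

Let $\nu$ be the measure with tail $T$. It has no atoms in either part of the theorem. We use Mecke's formula [10] in the form
$$\mathbb E\sum_if(P_i,I-P_i)=\lambda\,\mathbb E\int f(x,I)\,\nu(dx).$$
It shows that the SINR has no atom in $(0,\infty)$. For $y\ge1$, at most one station has SINR above $y$, an observation used in [12]. Therefore
$$\mathcal P_y=\lambda\,\mathbb ET\big(y(W+I)\big).\tag{17}$$

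### 5.1 Proof of (a)

Let $U(t)=\rho(0,t]$. Then $\mathbb Ee^{-sI}=e^{-\lambda\Phi(s)}$, where
$$\Phi(s)=\int\frac s{s+t}\,\rho(dt)=\int_0^\infty\frac{sU(t)}{(s+t)^2}\,dt.\tag{18}$$
By (17),
$$\mathcal P_y/\lambda=\int e^{-\lambda\Phi(ys)}e^{-ysW}\rho(ds).$$
This is the Laplace transform, at $\lambda$, of the image of $e^{-ysW}\rho(ds)$ under the strictly increasing map $s\mapsto\Phi(ys)$. It is asymptotic to $c/\lambda$. Karamata's Tauberian theorem gives
$$U(s)\sim c\,\Phi(ys)\qquad(s\downarrow0).\tag{19}$$
The rest is a Mercerian argument of Drasin–Shea type [11, Chapter 5].

Let $s_n\downarrow0$ and $\phi_n(s)=\Phi(s_ns)/\Phi(s_n)$. These functions are increasing and concave, and lie between $\min(1,s)$ and $\max(1,s)$. Along a subsequence they converge pointwise to some $\phi$. By (19), $U_n(t):=U(s_nt)/\Phi(s_n)\to c\phi(yt)$.

Fatou's lemma in (18) shows that $\int_0^\infty\phi(yt)(1+t)^{-2}dt<\infty$. Since $\phi(t)/t$ is nonincreasing, it tends to $0$. Also, (18) gives
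$$\int_{t_0}^\infty U_n(t)t^{-2}dt\le4\phi_n(t_0)/t_0.$$
We may therefore pass to the limit in (18), obtaining
$$\phi(s)=c\int_0^\infty\frac{\phi(yst)}{(1+t)^2}\,dt.$$

Deny's theorem [13] concerns the equation $f(x)=\int f(x+t)\,\sigma(dt)$, for a positive measure $\sigma$ with support $\mathbb R$. It says that every continuous nonnegative solution is a nonnegative mixture of the exponentials $e^{ax}$ that solve the equation. In logarithmic coordinates, it shows that $\phi$ is a mixture of powers $s^a$ with $|a|<1$ and $cy^a\kappa(a)=1$.

The function $cy^a\kappa(a)$ is convex, blows up at $\pm1$, and equals $c<1$ at $0$. So there is one negative root and one positive root $\alpha$. Since $\phi$ is bounded near $0$ and $\phi(1)=1$, we get $\phi(s)=s^\alpha$.

All subsequential limits agree. Hence $\Phi$ and $U$ are regularly varying at $0$ with index $\alpha$. Since $T$ is the Laplace transform of $\rho$, we conclude that $T\in RV_{-\alpha}$. ∎

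### 5.2 Proof of (b)

We first construct a noise-free network whose coverage is exactly independent of $\lambda$. Constants depend only on $\alpha$ and $q$. Define
$$(\Lambda f)(x)=\int_0^\infty\frac{f(xt)}{(1+t)^2}\,dt,\qquad\text{so that}\quad\Lambda x^{-z}=\kappa(z)x^{-z}.$$

*Step 1: a family of perturbations.* Let $\zeta=e^{i\theta}$, where $0<\theta<\pi/2$ and $\varepsilon=\cos\theta$ is small. For small $v\in\mathbb C$ put
$$F(x)=\sum_{n\in\mathbb Z}q^{n(1+\alpha)}xe^{-q^n\zeta x},\qquad f=vF+\overline{vF}.$$
Summing over the geometric sequence $q^nx$ gives
$$|f(x)|+x|f'(x)|\le K|v|\varepsilon^{-2-\alpha}x^{-\alpha}.\tag{20}$$

The function $x^\alpha f(x)$ is smooth and periodic in $\log x$. Its Fourier series gives $f=\sum_kf_kx^{-z_k}$, where $z_k=\alpha+2\pi ik/\log q$ and
$$f_k=\frac{\Gamma(1+z_k)}{\log q}\Big(v\,\zeta^{-1-z_k}+\bar v\,\bar\zeta^{\,-1-z_k}\Big).$$
Stirling's formula gives $|f_k|\le K|v|(1+|k|)^2$, uniformly in $\theta$. If $v\ne0$ and $k\ne0$, the two terms in parentheses have different moduli, so $f_k\ne0$.

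Set
$$c=\frac{1-f_0}{\kappa(\alpha)},\qquad T_*(x)=x^{-\alpha}+\sum_{k\ne0}\frac{f_k}{1-c\kappa(z_k)}\,x^{-z_k}.$$
For $k\ne0$, the numbers $|\kappa(z_k)|$ are strictly less than $\kappa(\alpha)$ and decay exponentially. So for small $v$ the denominators are bounded away from zero, and $0<c<1$. The function $T_*$ is real, and comparing coefficients gives
$$T_*(qx)=q^{-\alpha}T_*(x),\qquad T_*=c\Lambda T_*+f.\tag{21}$$

Write $T_*=x^{-\alpha}+f+\Delta$. The coefficients of $\Delta$ are $-f_0$ and, for $k\neq0$, $c\kappa(z_k)f_k/(1-c\kappa(z_k))$. Hence, uniformly in $\theta$,
$$|\Delta(x)|+x|\Delta'(x)|\le K|v|x^{-\alpha}.\tag{22}$$

*Step 2: choosing $v$.* For $\Re s>0$ let
$$\Psi(s)=-\int_0^\infty xT_*'(x)e^{-sx}dx.$$
We choose $v$ so that $\Psi(\zeta)=0$.

A term $xe^{-\omega x}$ in $T_*$ contributes $(\omega-\zeta)/(\omega+\zeta)^3$ to $\Psi(\zeta)$. This is $0$ for $\omega=\zeta$, and $-i\sin\theta/(4\varepsilon^3)$ for $\omega=\bar\zeta$. The terms of $f$ with $n\ne0$ contribute at most
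$$2|v|\sum_{n\ne0}q^{n(1+\alpha)}\frac{q^n+1}{|q^n-1|^3}\le K|v|$$
in modulus. By (22), $\Delta$ contributes $O(|v|/\varepsilon)$. Thus
$$\Psi(\zeta)=\alpha\Gamma(1-\alpha)\zeta^{\alpha-1}-\frac{i\sin\theta}{4\varepsilon^3}\,\bar v+O(|v|/\varepsilon).$$

For small $\varepsilon$, the continuous map
$$v\mapsto v+\overline{4\varepsilon^3\Psi(\zeta)/(i\sin\theta)}$$
therefore sends the disc $|v|\le5\alpha\Gamma(1-\alpha)\varepsilon^3$ into itself. Brouwer's theorem gives a fixed point, and there $\Psi(\zeta)=0$. The fixed point is nonzero, because $\Psi(\zeta)\ne0$ when $v=0$.

For this $v$, (20) and (22) give
$$T_*(x)=x^{-\alpha}\big(1+O(\varepsilon^{1-\alpha})\big),\qquad-T_*'(x)=\alpha x^{-1-\alpha}\big(1+O(\varepsilon^{1-\alpha})\big).$$
So for small $\varepsilon$, $T_*$ is the tail of a positive measure $\nu_*$. The function $x^\alpha T_*(x)$ is periodic in $\log x$ and nonconstant. Hence $T_*$ is not regularly varying.

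*Step 3: constant coverage.* Take the Poisson process with intensity $\lambda\nu_*$ and no noise. Then $0<I<\infty$ almost surely, and (17) holds with $W=0$. In particular $\mathbb EI^{-\alpha}<\infty$. Mecke's formula also gives
$$1=\mathbb E\sum_i\frac{P_i}I=\lambda\,\mathbb E\int\frac x{x+I}\,\nu_*(dx)=\lambda\,\mathbb E(\Lambda T_*)(I),$$
$$\mathbb E[Ie^{-sI}]=\lambda\Psi(s)\,\mathbb Ee^{-sI}.$$

By (21), $\Psi(qs)=q^{\alpha-1}\Psi(s)$. So the last expression vanishes at every $s=q^n\zeta$. The moduli of the terms of $F(x)$ sum to $O_\varepsilon(x^{-\alpha})$, so Fubini's theorem gives $\mathbb Ef(I)=0$. Now (17) and (21) yield
$$\mathcal P_{q^j}=q^{-j\alpha}\lambda\,\mathbb ET_*(I)=cq^{-j\alpha}\qquad\text{for all }\lambda>0\text{ and integers }j\ge0.$$

*Step 4: finitely many stations and positive noise.* Let $T=\min(1,T_*)$. This probability tail is obtained by deleting the powers below the level $x_1$ at which $T_*(x_1)=1$.

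Write $\lambda=tq^{n\alpha}$ with $1\le t<q^\alpha$, and divide all powers and the noise by $q^n$. The SINR is unchanged. The new network has intensity $t\nu_*$ restricted to $(x_1q^{-n},\infty)$, and noise $Wq^{-n}$.

Let $\lambda\to\infty$ along any sequence on which $t\to t_\infty$. Realise all these processes as restrictions of one Poisson process with intensity $\nu_*(dx)\,dt$. Then the SINR converges almost surely to that of the network in Step 3 with density $t_\infty$. That limit has no atom at $q^j$, and its coverage does not depend on $t_\infty$. Hence $\mathcal P_{q^j}\to cq^{-j\alpha}$. ∎
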